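\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\VV}{\mathfrak V}
\newcommand{\OO}{\mathfrak O}
\newcommand{\W}{\mathbf W}
\newcommand{\e}{\varepsilon}

\title{The tail of the visibility in the Boolean model\\ by counting the ends of shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calka, Michel and Porret-Blanc proved that the total visibility in a planar Boolean model with rotation-invariant convex grains has an exponential tail, whose rate is the expected mean width of a grain. We prove this with one first-moment computation, by looking just past the end of each shadow. The argument uses neither a discretisation nor an estimate on the size of a shadow, and it does not need rotation invariance. For rotation-invariant grains with interior points, we show that the resulting upper bound is asymptotically exact.
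\end{abstract}

\section{Presentation of the problem and results}

How far can one see in a random forest? P\'olya \cite{polya} considered this question for a fixed direction, and the visibility of prescribed targets is the subject of \cite{yadin,zacks}. Calka, Michel and Porret-Blanc \cite{CMPB} let the observer choose the best direction. Their main theorem, recalled in (\ref{main}) below, says that in the plane this choice does not change the exponential rate of the tail. Their proof compares the shadows of the obstacles with arcs of constant length, through a convex ordering theorem for covering probabilities \cite{calka}. It then applies an inequality of Shepp \cite{shepp} and a uniform estimate on the angle subtended by a distant convex body.

Two other methods have been used since. In the hyperbolic plane, Tykesson and Calka \cite{TC} prove a converse to the second moment inequality and estimate the correlation between two directions. In $\RR^d$, for balls of random radius, Mu and Sapozhnikov \cite{MS} show that the tails of the total and directional visibilities have a ratio of order $r^{2(d-1)}$. Their upper bound, which builds on work of Elias and Tykesson \cite{ET}, is the simplest earlier argument known to us. One replaces the sphere by a fine net, shrinks the balls to absorb the error, and compares the shrunken model with the original one.

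Here the obstacles themselves choose the directions to be tested, so that there is no error to absorb. This device is classical in coverage theory. Stevens \cite{stevens} attaches the gaps between random arcs to the ends of the arcs, and Gilbert \cite{gilbert} counts uncovered crossings of circles on a sphere; see also \cite{hall,janson}. Our observation is that, for the visibility problem, the mean number of uncovered ends can be read off from the law of the visibility in one direction.

\medskip
Let $K$ be a random non-empty compact convex subset of $\RR^d$, $d\ge2$, with $\EE[(\diam K)^d]<\infty$. (In \cite{CMPB} the diameter is bounded.) Attach independent copies $K_x$ of $K$ to the points $x$ of a Poisson process of unit intensity. The sets $x+K_x$ are the \emph{obstacles}, and $\OO$ is their union. Throughout, the model is conditioned on $O\notin\OO$, where $O$ is the origin.

\begin{definition}
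The visibility in the direction $u\in\Sph^{d-1}$ and the total visibility are
\[
V(u)=\inf\{s>0: su\in\OO\},\qquad \VV=\sup_{u\in\Sph^{d-1}}V(u).
\]
\end{definition}

The obstacles form a Poisson process, so the conditioning deletes those that contain $O$ and leaves the others unchanged. Moreover $x+K$ meets a set $A$ if and only if $x\in A-K=\{a-y:a\in A,\ y\in K\}$. Hence the number of obstacles meeting a compact set $A\ni O$ is Poisson with mean
\begin{equation}\label{hit}
\EE\,[\Leb_d(A-K)-\Leb_d(K)].
\end{equation}
Let $w(u)$ be the expected $(d-1)$-dimensional volume of the projection of $K$ on $u^\perp$, and put $w=\inf_u w(u)$. The next lemma is well known.

\begin{lemma}\label{one}
For all $u\in\Sph^{d-1}$ and $r>0$, $\ \PP(V(u)>r)=e^{-w(u)r}\le e^{-wr}$.
\end{lemma}

\begin{proof}
We have $V(u)>r$ if and only if no obstacle meets the segment $A=[O,ru]$. Adding $A$ to $-K$ lengthens by $r$ each chord parallel to $u$. By Fubini's theorem, (\ref{hit}) equals $w(u)r$.
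\end{proof}

If $d=2$ and the law of $K$ is rotation-invariant, then $w(u)$ is constant. Averaging over $u$ gives $w=\EE[\W(K)]$, where $\W$ denotes the mean width. In this setting, Theorem 3.2 of \cite{CMPB} states that
\begin{equation}\label{main}
\lim_{r\to\infty}\frac1r\log\PP(\VV\ge r)=-\EE[\W(K)],
\end{equation}
and their Theorem 3.1 is the case of discs of random radius $R$, where the limit is $-2\EE[R]$.

Section 2 introduces the shadows, and Subsection 3.1 proves (\ref{main}). What follows it is not needed for that proof: Subsection 3.2 and the appendix give an exact equivalent of the tail, and Section 4 treats balls in higher dimension. The results of \cite[Section 5]{CMPB} on small obstacles and large clearings concern other regimes and are not considered here.

\section{Visibility and coverage by shadows}

Fix $r>0$ and let $B_r$ be the closed ball with centre $O$ and radius $r$. Let $\eta$ be the set of obstacles meeting $B_r$. It consists of $N$ independent obstacles with a common law $Q$, where $N$ is Poisson with mean
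\begin{equation}\label{g}
g=g(r)=\EE\,[\Leb_d(B_r-K)-\Leb_d(K)]\le\omega_d\,\EE[(r+\diam K)^d],
\end{equation}
and $\omega_d$ is the volume of the unit ball. Thus $g$ is non-decreasing and grows polynomially.

As in \cite{CMPB}, the \emph{shadow} of $L\in\eta$ is the set of directions $u$ such that $[O,ru]$ meets $L$. So $V(u)>r$ if and only if $u$ lies in no shadow, and $\VV>r$ if and only if the shadows do not cover $\Sph^{d-1}$. A shadow is the radial projection of the compact convex set $L\cap B_r$, which does not contain $O$. In the plane it is therefore a closed arc, possibly a point, shorter than a half-circle. We orient the circle counterclockwise and call the last point of this arc its \emph{end}.

The only tool we need is the Mecke formula (see \cite[Chapter 4]{LP}), which is elementary for a finite process. The proof of (\ref{main}) uses the case $k=1$.

\begin{lemma}\label{mecke}
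Let $L'_1,\dots,L'_k$ have law $Q$ and be independent of each other and of $\eta$. For measurable $h\ge0$,
\[
\EE\sum_{\substack{L_1,\dots,L_k\in\eta\\ \text{distinct}}}h\bigl(L_1,\dots,L_k;\eta\setminus\{L_1,\dots,L_k\}\bigr)=g^k\,\EE\,h(L'_1,\dots,L'_k;\eta).
\]
\end{lemma}

\begin{proof}
Given $N=n+k$, the sum has $(n+k)!/n!$ terms, each with mean $\EE[h(L'_1,\dots,L'_k;\eta)\mid N=n]$. Since $\frac{(n+k)!}{n!}\PP(N=n+k)=g^k\PP(N=n)$, it suffices to sum over $n$.
\end{proof}

\section{Asymptotics in dimension two}

\subsection{Upper bound via the ends of the shadows, limit (\ref{main})}

\begin{theorem}\label{thm:main}
Let $d=2$. For every $r>0$,
\begin{equation}\label{bounds}
e^{-wr}\le\PP(\VV\ge r)\le\bigl(1+g(r)\bigr)e^{-wr}.
\end{equation}
Consequently $r^{-1}\log\PP(\VV\ge r)\to-w$. For rotation-invariant grains this is (\ref{main}).
\end{theorem}

\begin{proof}
The lower bound follows from Lemma \ref{one}, since $\VV\ge V(u)$ for every $u$.

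For $\e>0$, let $u_\e(L)$ be the direction at angle $\e$ past the end of the shadow of $L$. Let $Z_\e$ be the number of $L\in\eta$ such that $u_\e(L)$ lies in the shadow of no other obstacle. By Lemmas \ref{mecke} and \ref{one}, with $L'$ independent of $\eta$,
\[
\EE Z_\e=g\,\PP\bigl(V(u_\e(L'))>r\bigr)\le g\,e^{-wr}.
\]
If $\VV>r$ and $N\ge1$, the shadows are finitely many closed arcs which leave an open gap, and this gap begins at the end of a shadow. Hence $Z_\e\ge1$ for all small $\e$, and Fatou's lemma gives
\[
\PP(\VV>r,\ N\ge1)\le\liminf_{n\to\infty}\EE Z_{1/n}\le g\,e^{-wr}.
\]
Also $\PP(N=0)\le\PP(V(u)>r)\le e^{-wr}$ for any $u$. Thus $\PP(\VV>r)\le(1+g(r))e^{-wr}$. Applying this at $s<r$ and letting $s\uparrow r$ yields (\ref{bounds}). The limit follows because $g$ grows polynomially.
\end{proof}

\begin{remark}
The proof applies as it stands to grains without interior, such as segments, which would disappear under the erosion used in a net argument. Without rotation invariance, it shows that the rate is the smallest expected width of the grain.
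\end{remark}

\subsection{Lower bound via pairs of ends, exact equivalent}

In the plane, Steiner's formula gives $\Leb_2(B_r-K)=\Leb_2(K)+r\operatorname{per}(K)+\pi r^2$, and Cauchy's formula gives $\operatorname{per}(K)=\pi\W(K)$ for the perimeter (see \cite{schneider}). Hence
\begin{equation}\label{steiner}
g(r)=\pi r^2+\pi r\,\EE[\W(K)].
\end{equation}
We now show that the upper bound in (\ref{bounds}) is exact to first order.

\begin{theorem}\label{thm:sharp}
Let $d=2$. If $K$ has a rotation-invariant law and almost surely has interior points, then
\[
\PP(\VV\ge r)\sim\pi r^2\exp\bigl(-r\,\EE[\W(K)]\bigr)\qquad\text{as } r\to\infty.
\]
\end{theorem}

Rescale the circle of directions to have perimeter $g$, and let $Y=Y_r<g/2$ be the length of the shadow of an obstacle with law $Q$. By rotation invariance, the end of this shadow is uniform and independent of $Y$. The mean number of shadows containing a given direction is therefore $\EE Y$, so $\EE Y=wr$ by Lemma \ref{one}. The next lemma, proved in the appendix, expresses that short shadows are rare.

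\begin{lemma}\label{short}
Under the assumptions of Theorem \ref{thm:sharp},
\[
I_r:=\int_0^{g/2}\PP(Y<t)\,e^{-\EE\min(Y,t)}\,dt\longrightarrow0\qquad\text{as } r\to\infty.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $Z$ be the number of shadows whose end lies in no other shadow. The directions just past such an end are uncovered, so $Z\ge1$ implies $\VV>r$. Lemmas \ref{mecke} and \ref{one} give $\EE Z=g\,e^{-wr}$.

Two shadows counted by $Z$ can be ordered so that the second end lies at a distance $t\in(0,g/2]$ after the first. The second shadow is then shorter than $t$, and the remaining shadows avoid both ends. An arc of length $y<g/2$ contains at least one of the points $0$ and $t$ if and only if its end lies in $[0,y]\cup[t,t+y]$, a set of length $y+\min(y,t)$. So two fixed points at distance $t$ are both uncovered with probability $\exp(-wr-\EE\min(Y,t))$. Lemma \ref{mecke} with $k=2$ now gives
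\[
\EE\binom Z2\le g^2\int_0^{g/2}\PP(Y<t)\,e^{-wr-\EE\min(Y,t)}\,\frac{dt}{g}=g\,e^{-wr}I_r .
\]
Since $\mathbf 1_{\{Z\ge1\}}\ge Z-\binom Z2$, we obtain $\PP(\VV\ge r)\ge(1-I_r)\,g\,e^{-wr}$. We conclude with Lemma \ref{short}, (\ref{bounds}) and (\ref{steiner}).
\end{proof}

\begin{remark}
These two theorems also contain the finer estimates for discs in \cite[Section 3]{CMPB}. The upper bound given there is $2(g+2)e^{-gm_r}$, where $m_r$ is the mean fraction of the circle covered by a shadow. It follows from (\ref{bounds}), because $gm_r=\EE Y=wr$. The lower bounds given there for large $r$ are of order $re^{-wr}$ and follow from Theorem \ref{thm:sharp}.
\end{remark}

\section{Spherical obstacles in higher dimension}

For balls in $\RR^d$ the same method works if sets of at most $d-1$ obstacles choose the test directions. The limit below implies both bounds of \cite[Proposition 4.1]{CMPB}. It is due to Mu and Sapozhnikov \cite{MS}, whose polynomial factor is sharp, unlike ours.

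\begin{proposition}
Let $d\ge3$ and let $K$ be a ball of random radius $R$, so that $w=\omega_{d-1}\EE[R^{d-1}]$. For every $r>0$,
\[
e^{-wr}\le\PP(\VV\ge r)\le2e^{-wr}\sum_{k=0}^{d-1}\frac{g(r)^k}{k!}.
\]
In particular $r^{-1}\log\PP(\VV\ge r)\to-w$.
\end{proposition}

\begin{proof}
As before, it suffices to bound $\PP(\VV>r)$ from above. The shadow of $L$ is a cap $\{u:\langle u,v_L\rangle\ge c_L\}$, where $v_L$ is the direction of the centre of $L$. For $\e>0$, put
\[
H_L=\{y\in\RR^d:\langle y,v_L\rangle=c_L-\e\},\qquad
F_\e=\{u\in\Sph^{d-1}:\langle u,v_L\rangle\le c_L-\e\text{ for all }L\in\eta\}.
\]
The set $F_\e$ meets no shadow, and if $\VV>r$ it is non-empty for all small $\e$. For a finite set $J$ of obstacles, possibly empty, let $\Sigma_J=\Sph^{d-1}\cap\bigcap_{L\in J}H_L$. If $\Sigma_J$ is non-empty, call its first and last points in lexicographic order the \emph{test directions} of $J$. Since $\Sigma_J$ is connected or consists of two points, each of its components contains a test direction.

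Suppose that $F_\e\ne\emptyset$. Choose $u\in F_\e$ for which $I=\{L\in\eta:u\in H_L\}$ is as large as possible, and let $C$ be the component of $u$ in $\Sigma_I$. By maximality, the inequalities indexed by $L\notin I$ are strict on $C\cap F_\e$. So $C\cap F_\e$ is open and closed in $C$, and $C\subset F_\e$. If the vectors $v_L$, $L\in I$, have rank at most $d-1$, then $\Sigma_I=\Sigma_J$ for some $J\subset I$ with $|J|\le d-1$, and $C$ contains a test direction of $J$. Otherwise some $d-1$ of the hyperplanes $H_L$, $L\in I$, intersect in a line, and $u$ is a test direction of the corresponding set $J$.

In both cases, some $J\subset\eta$ with $|J|\le d-1$ has a test direction lying in no shadow. By Lemmas \ref{mecke} and \ref{one}, the mean number of such sets with $k$ elements is at most $2e^{-wr}g^k/k!$. Sum over $k$ and apply Fatou's lemma along $\e=1/n$.
\end{proof}

\section*{Appendix: proof of Lemma \ref{short}}

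For $\rho>0$, let $p(\rho)$ be the probability that $K$ contains a disc of radius $\rho$. By assumption, $p(\rho)\to1$ as $\rho\to0$.

Suppose that $K$ contains such a disc, with centre $c$. The points $x$ with $x+c\in B_r$ and $O\notin x+K$ form a set of area at least $\pi r^2-\Leb_2(K)$. For such an $x$, a rotation about $O$ by an angle at most $\rho/r$, in either sense, moves $x+c$ by at most $\rho$ and so keeps it in $(x+K)\cap B_r$. The shadow of $x+K$ thus has angle at least $2\rho/r$. Since $g\ge\pi r^2$, its rescaled length is at least $\rho r$. Therefore
\[
\PP(Y\ge\rho r)\ge\frac{\pi r^2p(\rho)-\EE\Leb_2(K)}{g(r)}\longrightarrow p(\rho)\qquad\text{as }r\to\infty.
\]
As $\rho$ is arbitrary, $\PP(Y<t)\to0$ for each fixed $t$. Now fix $\rho$ with $p(\rho)>1/2$. For large $r$ we have $\EE\min(Y,t)\ge\frac12\min(\rho r,t)$ for all $t>0$, whence
\[
I_r\le\int_0^\infty\PP(Y<t)\,e^{-t/2}\,dt+\frac{g(r)}2\,e^{-\rho r/2}.
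\]
The first term tends to $0$ by dominated convergence, and the second by (\ref{steiner}). \qed

\end{document}
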